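# The nonlinear Dirac equation with a mass gap: Long-lived and spectrally stable vortices from the relativistic linear stability equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study singly quantized vortices of a Bose–Einstein condensate at a gapped Dirac point, on a constant background in the whole plane. For the gapless nonlinear Dirac equation, Haddad and Carr found numerically that every vortex they examined has a complex excitation energy, the longest lifetime being about four seconds. We prove that a sufficiently large gap removes this limit. Let $c^2$ be the ratio of the dressed gap to the interaction energy. For large $c$ we construct the vortices, including the vortex/soliton with Anderson–Toulouse texture. Their lifetime is at least exponentially large in $c$ for any bounded ratios of the spinor couplings, including purely on-site repulsion. If the two components also repel each other, the entire excitation spectrum is real and no perturbation grows exponentially under the linearized flow, so the lifetime is infinite. No symmetry is imposed on the perturbations, and no numerical input is used.

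## 1. Introduction

Condensates near a Dirac point bring together superfluid vortices and relativistic band structure. Their envelope obeys a nonlinear Dirac equation (NLDE) [1,2], and quantized vortices have now been observed at the Dirac point of a honeycomb lattice [3]. The NLDE energy is unbounded in both directions, so stability cannot follow from energy minimization. Excitations of positive and negative energy can resonate and grow together [4].

Haddad and Carr approached this problem through the relativistic linear stability equations (RLSE) [5,6]. They defined the lifetime as $\hbar/\mathrm{Im}\,E$ for the lowest rotational mode. They found it finite for all eight vortex types considered, reaching about 4 s for the vortex/soliton and the Anderson–Toulouse vortex [6]. They also suggested that a sublattice gap can suppress decay [5]. Such a gap, along with general spinor couplings, appears in section 6 of [6], where vortex stability is not examined.

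Later numerical work mapped out vortex profiles of the gapped equation [7] and tested the stability of localized Dirac solitons and vortices [8,9]. The closest rigorous result is due to Boussaïd and Comech [10]. They proved spectral stability of small localized solitary waves of the Soler model in the nonrelativistic limit, using a symmetry special to that model. For the Gross–Pitaevskii vortex, positivity of the Hessian [11,12] and orbital stability [13] are known. We know of no earlier stability proof for a Dirac vortex on a nonzero background.

Here we address three questions: *existence*, *lifetimes for general couplings*, and *exact spectral stability*. The Gross–Pitaevskii theory does not settle the last two, because it omits a negative-energy branch that overlaps the phonon continuum. We control this branch by adapting Agmon's exponential weights [14] to momentum space, and by the complex scaling of Aguilar and Combes [15]. Reducing to a Schrödinger operator at the embedded threshold follows the idea of [10].

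Section 2 fixes the parameters and states the results. Section 3 treats the background and constructs the vortices. Section 4 establishes a positivity property of the RLSE, and section 5 proves the stability statements. Section 6 applies them to standard models, and section 7 concludes.

## 2. Rescaled parameters and constraints

### 2.1. The gapped equation

Let $\mathcal D=\partial_x+i\partial_y$, with adjoint $\mathcal D^\dagger=-\partial_x+i\partial_y$. After a constant phase is absorbed into $\psi_B$, the NLDE with sublattice offset $t_0$ is

$$
\begin{aligned}
i\hbar\partial_t\psi_A&=\hbar c_l\mathcal D^\dagger\psi_B+(t_0+g_1|\psi_A|^2+g_{12}|\psi_B|^2)\psi_A,\\
i\hbar\partial_t\psi_B&=\hbar c_l\mathcal D\psi_A+(-t_0+g_{12}|\psi_A|^2+g_2|\psi_B|^2)\psi_B .
\end{aligned}
$$

We take $g_1>0$ and a background of density $n_0$ on sublattice A, with chemical potential $\mu=t_0+g_1n_0$. Define

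$$
\gamma=\frac{g_{12}}{g_1},\qquad \beta=\frac{g_2}{g_1},\qquad c^2=\frac{2t_0}{g_1n_0}+1-\gamma .
$$

Measure time in units of $\hbar/(g_1n_0)$ and length in units of $\hbar c_l/(c\,g_1n_0)$. With $(\psi_A,\psi_B)=\sqrt{n_0}\,e^{-i\mu t/\hbar}(a,b)$, the equation becomes

$$
\begin{aligned}
i\partial_ta&=c\mathcal D^\dagger b+(|a|^2-1+\gamma|b|^2)a,\\
i\partial_tb&=c\mathcal Da-c^2b+\big(\gamma(|a|^2-1)+\beta|b|^2\big)b .
\end{aligned}\tag{1}
$$

A singly quantized vortex is a stationary solution

$$
a=f(r)e^{i\ell\theta},\qquad b=c^{-1}h(r)e^{i(\ell+1)\theta},\qquad \ell=\pm1,\tag{2}
$$

with real profiles and $(f,h)\to(1,0)$ at infinity. The profiles solve

$$
f'-\frac{\ell f}{r}=mh,\qquad h'+\frac{(\ell+1)h}{r}=wf,\tag{3}
$$

where $m=1+\gamma c^{-2}(1-f^2)-\beta c^{-4}h^2$ and $w=f^2-1+\gamma c^{-2}h^2$.

At $c=\infty$, equation (3) is solved by the Gross–Pitaevskii profile $f_0$ and $h_0=f_0'-\ell f_0/r$. The function $a_0=f_0e^{i\ell\theta}$ is a smooth solution of $\Delta a_0+(1-|a_0|^2)a_0=0$. It satisfies $f_0'>0$ on $[0,\infty)$, and as $r\to\infty$ [16],

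$$
1-f_0^2=r^{-2}+O(r^{-4}),\qquad f_0'=r^{-3}+O(r^{-5}).\tag{4}
$$

### 2.2. Fluctuations

By the RLSE we mean the exact linearization of (1), with the condensate phase kept in the pairing terms. Group the Bogoliubov amplitudes as $X=(u_A,v_A)$, $Y=(u_B,v_B)$ and $\Psi=(X,Y)$. Let $\tau$ equal $+1$ on the $u$ components and $-1$ on the $v$ components. Put $\mathbb D=\mathrm{diag}(\mathcal D,\bar{\mathcal D})$, $\mathbf a=(a,\bar a)^T$ and $\mathbf b=(b,\bar b)^T$. Then $i\partial_t\Psi=\mathcal H\Psi$, where

$$
\mathcal H=\tau\mathcal L,\qquad
\mathcal L=\mathcal L_0+\mathcal V=
\begin{pmatrix}0&c\mathbb D^\dagger\\ c\mathbb D&-c^2\end{pmatrix}
+\begin{pmatrix}\mathsf A&\mathsf C\\ \mathsf C^\dagger&-\mathsf B\end{pmatrix},\tag{5}
$$

$$
\mathsf A=w+\mathbf a\mathbf a^\dagger,\qquad
\mathsf B=\gamma(1-f^2)-\beta(|b|^2+\mathbf b\mathbf b^\dagger),\qquad
\mathsf C=\gamma\,\mathbf a\mathbf b^\dagger .
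$$

The operator $\mathcal H$ acts on $L^2(\mathbb R^2;\mathbb C^4)$ with domain $H^1$. We define the lifetime as $1/\sup\mathrm{Im}\,E$, the supremum being taken over the whole spectrum.

We have $\mathcal H^\dagger=\tau\mathcal H\tau$, and $(u,v)\mapsto(\bar v,\bar u)$ anticommutes with $\mathcal H$. Hence the spectrum and the resolvent norm are symmetric about both axes.

Throughout, $\|\cdot\|$ is the $L^2$ or operator norm, inner products are linear in the second slot, and $\langle r\rangle=(1+r^2)^{1/2}$.

### 2.3. Constraints and results

Fix any $\Gamma\ge1$. Our constraints are

$$
|\gamma|,|\beta|\le\Gamma,\qquad c\ge c_0 .\tag{6}
$$

Positive constants depend only on $\Gamma$ unless stated otherwise.

**Theorem.** *There are $c_0,C,\kappa,K,\epsilon_0>0$ such that the following hold under (6), for $\ell=\pm1$.*

1. *Existence. Equation (1) has a smooth vortex (2), with $f>0$ for $r>0$ and*
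$$
|f-f_0|+|h-h_0|\le Cc^{-2}\langle r\rangle^{-2}.\tag{7}
$$

2. *Exponentially long lifetime. The spectrum of $\mathcal H$ lies in $|\mathrm{Im}\,E|\le\delta_c:=e^{-\kappa c}$, and*
$$
\|e^{-it\mathcal H}\|\le C(1+|t|)\log(2+|t|)\,e^{\delta_c|t|}.\tag{8}
$$
*Under the nonlinear flow (1), a perturbation of $H^2$ norm $\epsilon\le\epsilon_0$ keeps $H^2$ norm at most $\epsilon^{1/2}$ for $|t|\le\min(\epsilon^{-1/15},e^{\kappa c})$.*

3. *Infinite lifetime. If also $\gamma\ge K|\beta|c^{-2}$, the spectrum of $\mathcal H$ is real, and $\sup_te^{-\delta|t|}\|e^{-it\mathcal H}\|<\infty$ for every $\delta>0$.*

Every fixed $\gamma>0$ meets the condition in part 3 once $c$ is large.

For $\ell=-1$ we have $h_0(0)=2f_0'(0)>0$, so component B fills the core of the vortex in A. This is the vortex/soliton. Its pseudospin reverses between the center and infinity, as in the Anderson–Toulouse texture. For $\ell=1$, component B forms a ring.

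## 3. Superfluid background and vortex solutions

### 3.1. Excitations of the uniform condensate

For $(a,b)=(1,0)$ and wavenumber $k$, the characteristic equation of (5) is

$$
k^4+2(1-E^2/c^2)k^2-E^2(1-E^2/c^4)=0,\tag{9}
$$

or equivalently

$$
E^2=\tfrac12c^4+c^2k^2\pm\tfrac12c^2\sqrt{c^4+4(c^2-2)k^2}.
$$

All frequencies are real precisely when $c^2\ge2$. There is then a phonon branch starting at $E=0$ and a second branch starting at $E=c^2$.

Some lower bound on $c$ is therefore necessary, because wave packets far from the core place these frequencies in the vortex spectrum. The gapless on-site model has $c=1$ and an unstable background; compare [17]. The single-mode lifetimes of [6] should thus not be read as bounds on the full spectrum.

We will also need (9) solved for $k^2$. Let $c^2>2$ and let $E$ lie in the open first quadrant $\mathbb C_{++}$. Take $\rho=[1+(1-2c^{-2})E^2]^{1/2}\in\mathbb C_{++}$. The two roots are

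$$
k_\pm^2=\frac{(\rho\mp1)\big(\rho\pm(c^2-1)\big)}{c^2-2}.
$$

In each product, one factor has argument in $(0,\pi/2)$ and the other in $(0,\pi)$. Therefore

$$
k_\pm^2\ne0,\qquad 0<\arg k_\pm^2<3\pi/2.\tag{10}
$$

### 3.2. Construction of the vortex

We use the following theorem of del Pino, Felmer and Kowalczyk [12], also restated in [13].

**(DFK)** *Consider functions $\phi$ for which $|\nabla\phi|^2+(1-f_0^2)|\phi|^2+(\mathrm{Re}\,\bar a_0\phi)^2$ is integrable. On this space the form*

$$
\mathcal B(\phi)=\int|\nabla\phi|^2-(1-f_0^2)|\phi|^2+2(\mathrm{Re}\,\bar a_0\phi)^2
$$

*is nonnegative. It vanishes exactly on the real span of $\partial_xa_0$ and $\partial_ya_0$.*

We construct the vortex together with its complex dilations. Let $\mathcal Z$ be the Banach space of pairs $\eta=(\eta_1(r)e^{i\ell\theta},\eta_2(r)e^{i(\ell+1)\theta})$ with complex profiles and norm $\|\langle r\rangle^2\eta\|_\infty$. Set

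$$
\mathcal M=\begin{pmatrix}2&\mathcal D^\dagger\\ \mathcal D&-1\end{pmatrix},\qquad
\mathcal M^{-1}=\begin{pmatrix}1&\mathcal D^\dagger\\ \mathcal D&-2\end{pmatrix}(2-\Delta)^{-1}.
$$

The kernel of $\mathcal M^{-1}$ is integrable and decays exponentially, so $\mathcal M^{-1}$ is bounded on $\mathcal Z$. By elliptic regularity it also maps $L^\infty$ to $C^{1/2}$, and $C^{j,1/2}$ to $C^{j+1,1/2}$.

Write $\tilde f=f_0+\eta_1$, $\tilde h=h_0+\eta_2$, $\gamma'=\gamma c^{-2}$ and $\beta'=\beta c^{-4}$. For real $s$, equation (3) for the dilated profiles $\tilde f=f(e^sr)$, $\tilde h=e^sh(e^sr)$ reads

$$
\eta=\mathcal M^{-1}\big(N_1e^{i\ell\theta},\,N_2e^{i(\ell+1)\theta}\big),\tag{11}
$$

$$
\begin{aligned}
N_1&=2\eta_1+(f_0^2-1)f_0-e^{2s}(\tilde f^2-1)\tilde f-\gamma'\tilde h^2\tilde f,\\
N_2&=\gamma'(1-\tilde f^2)\tilde h-\beta'e^{-2s}\tilde h^3 .
\end{aligned}
$$

By (4), the right side of (11) is a holomorphic $\mathcal Z$-valued function of $(\eta,s,\gamma',\beta')$ that vanishes at the origin. Its $\eta$-derivative there is

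$$
\eta\mapsto\mathcal M^{-1}\big(3(1-f_0^2)\eta_1e^{i\ell\theta},\,0\big).
$$

This map gains regularity and decay, so it is compact by the Arzelà–Ascoli theorem.

A fixed vector of this map satisfies $(-\Delta+3f_0^2-1)(\eta_1e^{i\ell\theta})=0$ with $\eta_1e^{i\ell\theta}\in H^1$. We may take $\eta_1$ real, and then $\mathcal B(\eta_1e^{i\ell\theta})=0$. Translation modes contain only the harmonics $\ell\pm1$, so (DFK) gives $\eta=0$.

The Fredholm alternative and the implicit function theorem now give a locally unique solution of (11), holomorphic in small $(s,\gamma',\beta')$. By uniqueness its profiles are real for real parameters. At $s=0$ it defines $(f,h)$ and proves (7).

For complex $s$ put $f_s=\tilde f$ and $h_s=e^{-s}\tilde h$. By (4), small real dilations of the solution remain in the uniqueness neighborhood. Hence $(f_s,h_s)(r)=(f,h)(e^sr)$ for real $s$. By analyticity, adding a small real number to any small complex $s$ also acts as a dilation. Taylor expansion in $\mathcal Z$ gives

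$$
f_s=f_0+s\,rf_0'+O\big((|s|^2+c^{-2})\langle r\rangle^{-2}\big),\qquad |h_s|\le C\langle r\rangle^{-1}.\tag{12}
$$

### 3.3. Regularity and decay

The field $\psi=(a,cb)$, viewed as $\mathbb R^4$-valued, solves $\psi=\mathcal M^{-1}\mathcal N(\psi)$. Here $\mathcal N$ is a cubic polynomial with coefficients bounded uniformly in $c$. By iteration, every derivative of $\psi$ is bounded uniformly in $c$.

Interpolating with (7) gives $a\to a_0$ in $C^1$ as $c\to\infty$. Since $f(0)=0$ and $f_0'(0)>0$, it follows that $f>0$ for $r>0$. This completes part 1. Equations (3), (4) and (7) also give

$$
f',\ f'',\ h'=O(r^{-2}),\qquad \nabla\mathcal V=O(r^{-1}).\tag{13}
$$

For a unit vector $\mathbf n$, the curve $z\mapsto\psi(\cdot+z\mathbf n)$ solves

$$
d\psi/dz=(\mathbf n\cdot\nabla)\mathcal M^{-1}\mathcal N(\psi).
$$

This is a polynomial differential equation in the Banach algebra $C^{1/2}$. So there is $\sigma>0$, independent of $c$ and $\mathbf n$, such that $\mathcal V(\cdot+z\mathbf n)$ is holomorphic and uniformly bounded for $|z|\le2\sigma$.

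Let $P_j$ be the Fourier projection onto the unit square centered at $j\in\mathbb Z^2$. Continue the identity

$$
P_j\mathcal V(\cdot+z\mathbf n)P_{j'}=e^{z\mathbf n\cdot\nabla}P_j\mathcal VP_{j'}e^{-z\mathbf n\cdot\nabla}
$$

to $z=-2i\sigma$, with $\mathbf n$ pointing along $j-j'$. This gives $\|P_j\mathcal VP_{j'}\|\le Ce^{-2\sigma|j-j'|}$. By Schur's test, every bounded real Fourier multiplier $\varphi$ with Lipschitz constant at most $\sigma$ satisfies

$$
\|e^{\varphi}\mathcal Ve^{-\varphi}\|\le C.\tag{14}
$$

## 4. Energy structure of the relativistic linear stability equations

### 4.1. Eliminating the small component

Put $\mathsf T=\mathbb D+c^{-1}\mathsf C^\dagger$ and $\mathsf R=(1+c^{-2}\mathsf B)^{-1}$, so that $\frac12\le\mathsf R\le2$. Define

$$
Q(X',X)=\langle\mathsf TX',\mathsf R\mathsf TX\rangle+\langle X',\mathsf AX\rangle,\qquad Q(X)=Q(X,X).
$$

Write $\mathcal L\Psi=(Z_A,Z_B)$. Solving the second row for $Y$, substituting into the first, and completing the square give

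$$
cY=\mathsf R\mathsf TX-c^{-1}\mathsf RZ_B,\tag{15}
$$

$$
Q(X',X)=\langle X',Z_A\rangle+c^{-1}\langle\mathsf TX',\mathsf RZ_B\rangle,\tag{16}
$$

$$
Q(X)=\langle\Psi,\mathcal L\Psi\rangle+c^{-2}\langle Z_B,\mathsf RZ_B\rangle.\tag{17}
$$

Since $\|\mathbb DX\|=\|\nabla X\|$, we also have

$$
C^{-1}\|X\|_{H^1}^2-C\|X\|^2\le Q(X)\le C\|X\|_{H^1}^2.\tag{18}
$$

### 4.2. Positivity of the reduced energy

We claim that, for large $c$,

$$
Q\ge0\quad\text{on }H^1.\tag{19}
$$

Introduce density and phase amplitudes $p,q$ by

$$
X=2^{-1/2}\big(e^{i\ell\theta}(p+q),\ e^{-i\ell\theta}(p-q)\big).
$$

Let $\mathcal E\supset H^1$ be the Hilbert space with norm

$$
\|X\|_{\mathcal E}^2=\|\nabla X\|^2+\|X/\langle r\rangle\|^2+\|p\|^2 .
$$

Test functions are dense in $\mathcal E$, by cutting off at large radius. From (7),

$$
|Q(X)-Q_\infty(X)|\le Cc^{-2}\|X\|^2_{\mathcal E},\qquad
Q_\infty(X)=\int|\nabla X|^2-(1-f_0^2)|X|^2+2f_0^2|p|^2.\tag{20}
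$$

The form $Q_\infty$ is the complexification of $2\mathcal B$. By (DFK) it is nonnegative, with kernel spanned by $\partial_x\mathbf a_0$ and $\partial_y\mathbf a_0$.

Split $\mathcal E=\mathcal E_0\oplus\mathcal E_1$. In $\mathcal E_0$, $p=0$ and $q$ is radial. In $\mathcal E_1$, $q$ has zero mean on every circle. Different angular harmonics decouple in $Q$, and so do radial $p$ and radial $q$. Thus the splitting is $Q$-orthogonal.

*Radial phase fluctuations.* For $q\in C_c^\infty(0,\infty)$,

$$
\frac{Q(X)}{2\pi}=\int_0^\infty\Big(\frac{|q'-\ell q/r|^2}{m}+w|q|^2\Big)r\,dr
=\int_0^\infty\frac{f^2}{m}\,\big|(q/f)'\big|^2r\,dr\ge0 .
$$

The second equality is an integration by parts using $(rfh)'=r(mh^2+wf^2)$, which follows from (3). Such $q$ are dense in $\mathcal E_0$, so $Q\ge0$ there.

*All other fluctuations.* The harmonic $e^{ij\theta}$ of $(p,q)$ contributes

$$
(j^2+1)(|p_j|^2+|q_j|^2)+4j\ell\,\mathrm{Re}\,\bar p_jq_j
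$$

to the angular mean of $|\partial_\theta X|^2$. Using $4|jp_jq_j|\le\frac12j^2|q_j|^2+8|p_j|^2$ and $q_0=0$, we obtain on $\mathcal E_1$

$$
\tfrac32\oint|X|^2\,d\theta\le\oint\big(|\partial_\theta X|^2+9|p|^2\big)\,d\theta .
$$

For large $r$, equation (4) gives $1-f_0^2\le9/(8r^2)$. Hence, for some fixed $R$,

$$
Q_\infty(X)\ge C^{-1}\|X\|_{\mathcal E}^2-C\|X\|_{L^2(r<R)}^2\qquad\text{on }\mathcal E_1.\tag{21}
$$

Let $\mathcal E_2$ be the orthogonal complement in $\mathcal E_1$ of the two kernel vectors. Then $Q_\infty$ is coercive on $\mathcal E_2$. Otherwise there would be unit vectors in $\mathcal E_2$ with $Q_\infty\to0$. Every weak limit point would vanish by (DFK), and Rellich's theorem would contradict (21). By (20), $Q$ is also coercive on $\mathcal E_2$ for large $c$.

The exact translation modes $\partial_x\mathbf a$ and $\partial_y\mathbf a$ are independent and lie in $\mathcal E_1$, by (13). Differentiating the stationary equation and using (16) with $Z_A=Z_B=0$ shows that they are $Q$-orthogonal to all of $\mathcal E$. Their span therefore meets $\mathcal E_2$ only at zero. Since $\mathcal E_2$ has codimension two in $\mathcal E_1$, this span is a complement of it. Hence $Q\ge0$ on $\mathcal E_1$, which proves (19).

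## 5. Lifetimes and stability of the vortices

In sections 5.1, 5.2 and 5.5, $\Psi\in H^1$ has $\|\Psi\|=1$, and $F=(\mathcal H-E)\Psi$.

### 5.1. Low frequencies

Write $E_<=\min(1,|E|)$ and $E_>=\max(1,|E|)$. We show that, for some fixed $\nu\in(0,\frac12)$,

$$
\|F\|\ge\nu\,|\mathrm{Im}\,E|\,E_<\qquad\text{whenever }|E|\le\nu c^2.\tag{22}
$$

Take $c^2\ge1/\nu$, so that $E_>\le\nu c^2$, and suppose that (22) fails. Then $\|F\|\le\nu|E|$, and $\mathcal L\Psi=\tau(E\Psi+F)$ has norm at most $2|E|$. The quantity

$$
\langle\Psi,\mathcal L\Psi\rangle=E\langle\Psi,\tau\Psi\rangle+\langle\Psi,\tau F\rangle
$$

is real. Taking imaginary parts gives $|\langle\Psi,\tau\Psi\rangle|\le\nu E_<$, and so $|\langle\Psi,\mathcal L\Psi\rangle|\le2\nu|E|E_<$. Equations (17), (18) and (15) then give, in turn,

$$
Q(X)\le10\nu|E|E_<,\qquad \|X\|_{H^1}^2\le CE_>,\qquad \|Y\|\le C\sqrt\nu .
$$

By (19), the Cauchy–Schwarz inequality applies to $Q$:

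$$
|Q(\tau X,X)|\le Q(\tau X)^{1/2}Q(X)^{1/2}\le C\sqrt\nu\,|E| .
$$

Now set $X'=\tau X$ in (16). The first term on the right is $E\|X\|^2+O(\nu|E|)$. The second has modulus at most $Cc^{-1}E_>^{1/2}|E|\le C\sqrt\nu\,|E|$. Thus $\|X\|^2\le C\sqrt\nu$.

The constants do not depend on $\nu$. For small $\nu$ these bounds contradict $\|X\|^2+\|Y\|^2=1$. This proves (22), and we fix $\nu$.

### 5.2. High frequencies

Let $E=\lambda+i\delta$, with $\lambda\ge\nu c^2/2$ and $\delta>0$, and suppose $\|F\|\le1$. The free operator $\mathcal H^{\rm free}=\tau\mathcal L_0$ is self-adjoint and commutes with $\tau$. Its eigenvalues at wavenumber $k$ are

$$
\pm\omega(k)-\tau c^2/2,\qquad \omega(k)=\sqrt{c^4/4+c^2k^2}.
$$

The $u$ and $v$ components resonate with $\lambda$ at widely separated wavenumbers. To use this, let $P$ be the Fourier projection onto $\{\omega(k)<\lambda\}$, and put $\Sigma=\tau(1-2P)$.

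On the subspace $\Sigma=-1$, every free eigenvalue is at distance at least $\nu c^2/2$ from $\lambda$. Since $(\mathcal H^{\rm free}-E)\Psi=F-\tau\mathcal V\Psi$, the part of $\Psi$ in that subspace has norm $O(c^{-2})$. Hence $\langle\Psi,\Sigma\Psi\rangle\ge\frac12$. Both $\Sigma\mathcal H^{\rm free}$ and $\mathcal V$ are self-adjoint, so the imaginary part of $\langle\Sigma\Psi,F\rangle$ gives

$$
\delta/2\le\|F\|+2\,|\langle P\Psi,\mathcal V(1-P)\Psi\rangle|.\tag{23}
$$

If $\lambda\le c^2/2$, then $P=0$ and the last term vanishes. Otherwise define $k_*$ by $\omega(k_*)=\lambda$, and set

$$
\varphi(k)=\sigma\max\{-c/4,\ \min(k_*-k,\ c/4)\},\qquad \tilde\Psi=e^{-|\varphi|}\Psi .
$$

Then $P\Psi=e^{\varphi}P\tilde\Psi$ and $(1-P)\Psi=e^{-\varphi}(1-P)\tilde\Psi$. By (14), the last term of (23) is at most $C\|\tilde\Psi\|^2$.

To estimate $\tilde\Psi$, use

$$
(\mathcal H^{\rm free}-E)\tilde\Psi=e^{-|\varphi|}F-\tau e^{-|\varphi|}\mathcal Ve^{|\varphi|}\tilde\Psi .
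$$

Since $|\omega'|\le c$, all free eigenvalues on the annulus $|k-k_*|\le c/4$ are at distance at least $c^2/4$ from $\lambda$. Outside the annulus, $e^{-|\varphi|}=e^{-\sigma c/4}$. Applying (14) again,

$$
\|\tilde\Psi\|\le e^{-\sigma c/4}+Cc^{-2}\big(\|F\|+\|\tilde\Psi\|\big).
$$

For large $c$, equation (23) becomes $\delta\le C\|F\|+Ce^{-\sigma c/2}$. With $\kappa=\sigma/4$, we conclude that

$$
\|F\|\ge\delta/C\qquad\text{whenever }\delta\ge\delta_c=e^{-\kappa c}.\tag{24}
$$

### 5.3. Exponentially long lifetime

Choose a constant $V_*\ge\max(1,\|\mathcal V\|)$ independent of $c$. For $\mathrm{Im}\,E\ge2V_*$, a Neumann series gives $\|(\mathcal H-E)^{-1}\|\le2/\mathrm{Im}\,E$. For large $c$, the rest of the half-plane $\mathrm{Im}\,E\ge\delta_c$ is covered by (22), (24) and reflection symmetry.

A locally uniform lower bound on $\mathcal H-E$ propagates invertibility through a connected set. Therefore

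$$
\|(\mathcal H-E)^{-1}\|\le\frac{C}{\mathrm{Im}\,E\;\min(1,|E|)}\qquad\text{for }\mathrm{Im}\,E\ge\delta_c.\tag{25}
$$

This proves the spectral statement in part 2. In the same way, (22) excludes all nonreal spectrum in $|E|\le\nu c^2$.

We pass to the time domain by the standard Laplace transform argument [18]. Let $\Psi(t)=e^{-it\mathcal H}\Psi(0)$ with $\|\Psi(0)\|=1$. Let $\chi$ rise smoothly from 0 to 1 on $[0,1]$, and put $g=i\chi'\Psi$. The transform $\int e^{iEt}\chi\Psi\,dt$ equals $(E-\mathcal H)^{-1}\hat g(E)$ for large $\mathrm{Im}\,E$. By (25) and the Paley–Wiener theorem, it can be inverted on any line $E=\lambda+i\delta$ with $\delta_c\le\delta\le1$.

On that line $\hat g$ is bounded in both $L^2_\lambda$ and $L^\infty_\lambda$. The range $|\lambda|\le1$ contributes at most $C\delta^{-1}\log(2/\delta)$ to $e^{-\delta t}\chi\Psi$ in $L_t^\infty$. The range $|\lambda|>1$ contributes at most $C\delta^{-1}$ in $L^2_t$. Since $\|e^{-it\mathcal H}\|\le e^{V_*|t|}$, for $t\ge1$ we get

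$$
\|\Psi(t)\|\le C\Big(\int_t^{t+1}\|\Psi(t')\|^2dt'\Big)^{1/2}\le C\delta^{-1}\log(2/\delta)\,e^{\delta t}.
$$

Taking $\delta=\max(\delta_c,1/(1+t))$ proves (8). Negative times follow from $\mathcal H^\dagger=\tau\mathcal H\tau$.

For the nonlinear statement, let $T=\min(\epsilon^{-1/15},e^{\kappa c})$. On $|t|\le T$, the propagator has $L^2$ norm at most $CT^{4/3}$. Spatial derivatives commute with $\mathcal H$ up to bounded derivatives of $\mathcal V$. Two applications of Duhamel's formula therefore bound its $H^2$ norm by $CT^6$.

The space $H^2(\mathbb R^2)$ is an algebra. Thus the perturbation exists as long as its $H^2$ norm is finite, and the running supremum $y$ of that norm obeys

$$
y\le CT^6\epsilon+CT^7y^2\qquad\text{while }y\le1 .
$$

If $y\le\epsilon^{1/2}$, the right side is at most $C\epsilon^{8/15}$, which is below $\frac12\epsilon^{1/2}$ for small $\epsilon$. Continuity completes the proof of part 2.

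### 5.4. Reality of the spectrum

Assume now that $\gamma\ge K|\beta|c^{-2}$, with $K$ to be chosen. It remains to exclude spectrum at points $E\in\mathbb C_{++}$ with $|E|\ge\nu c^2$.

*Complex scaling.* Define $\mathcal H_s$ by multiplying every derivative in (5) by $\zeta=e^{-s}$ and replacing $(f,h)$ by $(f_s,h_s)$. The radial profiles are not conjugated in this substitution. By section 3.2, $\mathcal H_s$ is a holomorphic family with domain $H^1$, and real shifts of $s$ act by unitary dilation.

Let $s=i\vartheta'$ with $0\le\vartheta'\le\vartheta$, where $\vartheta\le\pi/8$ is small. By (10), $\zeta^2k^2$ never equals $k_\pm^2$ for real $k$. So every $E\in\mathbb C_{++}$ lies in the resolvent set of the scaled uniform operator.

After conjugation by $e^{i\ell\theta\tau}$, the operator $\mathcal H_s$ differs from that uniform operator by a potential that tends to zero at infinity. Cutting off outside a large disc and using ellipticity gives

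$$
\|\Psi\|_{H^1}\le C'\big(\|(\mathcal H_s-E)\Psi\|+\|\Psi\|_{L^2(r<R')}\big),
$$

where $C'$ and $R'$ may depend on $c$, $s$ and $E$. Thus $\mathcal H_s-E$ is semi-Fredholm throughout $\mathbb C_{++}$. A Neumann series shows that it is invertible for large $|E|$ on the ray $\arg E=\pi/4$. By the analytic Fredholm theorem, the spectrum of $\mathcal H_s$ in $\mathbb C_{++}$ consists of isolated eigenvalues of finite multiplicity.

Locally these eigenvalues are the roots of a polynomial with coefficients holomorphic in $s$. The coefficients do not depend on $\mathrm{Re}\,s$, so they are constant [15]. It therefore suffices to exclude eigenvalues at $s=i\vartheta$.

*Reduction to one component.* Let $\mathcal H_{i\vartheta}\Psi=E\Psi$, with $E\in\mathbb C_{++}$ and $|E|\ge\nu c^2$. The free $u$ and $v$ blocks of $\mathcal H_{i\vartheta}-E$ have determinants

$$
E(E+c^2)-c^2\zeta^2k^2\qquad\text{and}\qquad E(E-c^2)-c^2\zeta^2k^2 .
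$$

Both numbers $E(E\pm c^2)$ have argument in $(0,3\pi/2)$, so they make an angle of at least $2\vartheta$ with $\zeta^2$. The determinants thus have modulus at least

$$
\sin\vartheta\,\big(|E|\,|E\pm c^2|+c^2k^2\big).
$$

The entries of both blocks are $O(|E|+ck)$. Hence the inverse of the $u$ block has norm at most $C_\vartheta c^{-2}$. The same holds for the $v$ block when $|E|\ge2c^2$, and boundedness of the potential then forces $\Psi=0$. We may therefore assume $\nu c^2\le|E|\le2c^2$.

Put

$$
G=\|\nabla v_B\|,\quad N=\|v_B/\langle r\rangle\|,\quad
U=\|u_A\|+\|u_B\|+\|v_A\|,\quad \alpha=\gamma c^{-1}+|\beta|c^{-2}.
$$

Every potential entry linking $v_B$ to another component is $O(\alpha\langle r\rangle^{-1})$. The two $v$ equations are

$$
\begin{aligned}
-Ev_A&=c\zeta\bar{\mathcal D}^\dagger v_B+e_A,\\
(E-c^2)v_B&=-c\zeta\bar{\mathcal D}v_A+\big[\gamma(1-f_s^2)-2\beta c^{-2}h_s^2\big]v_B+e_B,
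\end{aligned}
$$

with $\|e_A\|\le C(U+\alpha N)$ and $\|\langle r\rangle e_B\|\le C\alpha U$. The first equation and the bound on the $u$ block give, for large $c$,

$$
U\le C_\vartheta\big(c^{-1}G+c^{-2}\alpha N\big).\tag{26}
$$

Pair the second equation with $v_B$ and eliminate $v_A$ using the first. The terms containing $e_A$ and $e_B$ are bounded by $C_\vartheta(c^{-1}G+\alpha N)^2$. Including the $\beta$ term in the remainder, we obtain

$$
(E-c^2)\|v_B\|^2=\frac{c^2\zeta^2}{E}G^2+\gamma\int(1-f_s^2)|v_B|^2+\mathcal R,\tag{27}
$$

$$
|\mathcal R|\le C_\vartheta c^{-2}\big(G^2+(\gamma+|\beta|)N^2\big).
$$

*The sign of the imaginary part.* The number $c^2\zeta^2/E$ has modulus at least $\frac12$ and argument in $(-3\pi/4,-2\vartheta)$. Its imaginary part is therefore at most $-\vartheta/2$. By (12),

$$
\mathrm{Im}(1-f_s^2)=-2\vartheta\,rf_0f_0'+O\big((\vartheta^2+c^{-2})\langle r\rangle^{-2}\big).
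$$

Positivity of $f_0'$ and (4) give $rf_0f_0'\ge C^{-1}\langle r\rangle^{-2}$ for $r\ge1$. Together with Poincaré's inequality on the disc $r<2$, this yields

$$
N^2\le C\Big(G^2+\int rf_0f_0'|v_B|^2\Big).
$$

Since $0\le\gamma\le\Gamma$, the imaginary part of (27) implies

$$
\mathrm{Im}\,E\,\|v_B\|^2+\frac{\vartheta}{C}\big(G^2+\gamma N^2\big)
\le\Big(C\vartheta^2+\frac{C_\vartheta}{c^2}+\frac{C_\vartheta}{K}\Big)\big(G^2+\gamma N^2\big).
$$

Here $C$ does not depend on $\vartheta$. Choose $\vartheta$ small, and then $K$ and $c_0$ large, so that the right side is absorbed. This forces $v_B=0$, and (26) gives $\Psi=0$. The spectrum of $\mathcal H$ is therefore real.

### 5.5. Absence of exponential growth

For a non-self-adjoint hyperbolic system, a real spectrum does not by itself exclude exponential growth. Fix $c$ and $\delta>0$; constants in this subsection may depend on both. We show that $\|F\|$ is bounded below for $\delta\le\mathrm{Im}\,E\le2V_*$ as $\varepsilon=c/\mathrm{Re}\,E\to0^+$. We may assume $\|F\|\le1$.

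Write

$$
\mathcal H=c\mathcal K(-i\nabla)+W,\qquad W=\tau(\mathcal V-c^2P_B),
$$

where $P_B$ projects onto the B components. The symbol $\mathcal K(\mathbf k)=\sum_jk_j\mathcal K_j$ is Hermitian and squares to $k^2$. It commutes with $\tau$ and anticommutes with $1-2P_B$.

Put $\mathbf n=\mathbf k/k$ and $\Pi=\frac12(1+\mathcal K(\mathbf n))$. Then $\Pi\mathcal K_j\Pi=n_j\Pi$ and $\Pi P_B\Pi=\frac12\Pi$. For large $c$,

$$
S_0:=\Pi(c^2/2-\mathcal V)\Pi\ge\Pi,\qquad \Pi W\Pi=-\tau S_0 .
$$

In particular, $S_0W\Pi=-S_0\tau S_0$ is Hermitian.

Let $\Phi=\Lambda\,\mathbf n\cdot\mathbf x/\langle r\rangle$. This function is bounded and satisfies $\mathbf n\cdot\nabla\Phi\ge\Lambda\langle r\rangle^{-3}$. Since $\nabla\mathcal V\to0$ by (13), a large choice of $\Lambda$ gives

$$
c\,\mathbf n\cdot\nabla\big(e^{-\Phi}S_0\big)\le\delta\,e^{-\Phi}S_0.\tag{28}
$$

Choose $\chi_0,\chi_1\in C_c^\infty((0,\infty);[0,1])$ with $\chi_0=1$ near $k=1$ and $\chi_1=1$ on the support of $\chi_0$. Put $S=\chi_1(k)e^{-\Phi}S_0$. All derivatives of this symbol are bounded. Let a superscript $w$ denote Weyl quantization with $\mathbf k\to-i\varepsilon\nabla$. The semiclassical composition formula [19, chapter 4] gives

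$$
\mathrm{Im}\langle S^w\Psi,F\rangle=\langle\Psi,J^w\Psi\rangle+O(\varepsilon),
$$

$$
J=\frac c4\sum_j\big(\partial_jS\,\mathcal K_j+\mathcal K_j\,\partial_jS\big)+\frac{SW-W^\dagger S}{2i}-(\mathrm{Im}\,E)S .
$$

The middle term vanishes after compression by $\Pi$. So (28) gives $\Pi J\Pi\le-\frac\delta2S$.

The equation for $\Psi$ implies $\|(\mathcal K(-i\varepsilon\nabla)-1)\Psi\|=O(\varepsilon)$, and hence $\Psi=(\chi_0\Pi)^w\Psi+O(\varepsilon)$. Up to an error $O(\varepsilon)$, we may thus replace $J$ by

$$
\chi_0^2\,\Pi J\Pi-(1-\chi_0^2\Pi).
$$

This symbol is uniformly negative definite. Gårding's inequality now gives $\|F\|\ge C^{-1}$ for small $\varepsilon$.

Bounded values of $\mathrm{Re}\,E$ are covered by section 5.4 and compactness, and negative values by symmetry. The resolvent is therefore bounded on $\mathrm{Im}\,E\ge\delta$. The Laplace transform argument of section 5.3 then bounds $e^{-\delta|t|}\|e^{-it\mathcal H}\|$. This completes part 3 and the proof of the theorem. ∎

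## 6. Connection to other models

The theorem covers the standard cubic interactions, in each case with a sufficiently large gap. Lifetimes are in units of $\hbar/(g_1n_0)$.

| Interaction | $(\beta,\gamma)$ | Lifetime |
|---|---|---|
| On-site honeycomb model [1,6] | $(1,0)$ | at least $e^{\kappa c}$ |
| Scalar–scalar (Gross–Neveu) | $(1,-1)$ | at least $e^{\kappa c}$ |
| Honeycomb model with overlapping Bloch densities [2] | $\beta=1,\ \gamma>0$ | infinite |
| Spin-independent repulsion | $(1,1)$ | infinite |
| Vector–vector quartic form of [6] | $(1,3)$ | infinite |

Equation (27) explains the role of $\gamma$. To leading order near $E=c^2$, the negative-energy branch is governed by $-\Delta+\gamma(1-f_0^2)$. For $\gamma>0$ the core repels these excitations, so none stays trapped while emitting phonons. For $\gamma<0$ the core attracts them, and the same happens at the next order when $\gamma=0<\beta$. This suggests a weak instability in those cases. We have not proved that one occurs; part 2 shows that its rate would be exponentially small.

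## 7. Conclusion

A sufficiently large mass gap stabilizes singly quantized vortices of the NLDE on a constant background. With the on-site interaction of Haddad and Carr, the growth rates of all RLSE modes are exponentially small in $c$. With any fixed repulsion between the components, the spectrum is exactly real and the linear lifetime is infinite.

These results concern the continuum equation (1), so decay channels involving other bands or thermal atoms lie outside them. We have not evaluated $c_0$ or $\kappa$, and therefore quote no lifetime in seconds. It remains open how far stability extends toward the background threshold $c^2=2$, and whether nonlinear stability holds for all time.
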